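\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Met}{\mathcal{M}}
\newcommand{\Banach}{\mathcal{B}}
\newcommand{\Corr}{\mathcal{R}}
\newcommand{\setsep}{:\;}

\begin{document}

\title[Complexity of distances: short proofs]{Complexity of distances: Orbit pseudometrics, $E_1$ and Poincar\'e recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\'uth, Doucha and Kurka proved that $E_1$ is not Borel reducible to the
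distance-zero relation of a CTR orbit pseudometric, which extends a theorem of
Kechris and Louveau. We give a short self-contained proof based on Poincar\'e
recurrence for rotations of the infinite torus. We also give elementary proofs
of the two results that accompany their theorem: the Gromov-Hausdorff distance
is bi-reducible with its bounded restrictions and with a CTR orbit
pseudometric, and every pseudometric above the Kadets distance has a non-Borel
ball.
\end{abstract}
\maketitle

\section*{Introduction}

Invariant descriptive set theory compares classification problems by means of
Borel reductions. Many of these problems are given by the orbits of a Polish
group, and the basic example of one that is not is the relation $E_1$ of
eventual agreement of sequences of reals. By a theorem of Kechris and Louveau
\cite{KeLo}, $E_1$ is not Borel reducible to any orbit equivalence relation.

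In metric geometry and functional analysis, objects are often identified when
some distance between them vanishes, even if no isomorphism is available.
C\'uth, Doucha and Kurka \cite{CDK} developed a theory of reducibility for such
distances. They singled out the class of \emph{CTR orbit pseudometrics} and
extended the Kechris-Louveau theorem to it. The main purpose of this paper is a
simpler proof of their theorem.

\begin{thmx}\label{thm:A}
If $\rho$ is a CTR orbit pseudometric, then $E_1$ is not Borel reducible to the
relation $\rho(x,y)=0$ (see Theorem~\ref{thm:E1}).
\end{thmx}

The proof in \cite{CDK} adapts Hjorth's proof of the Kechris-Louveau theorem
\cite[Section 8]{Hjo}. It makes the reduction continuous by
\cite[Lemma 11.8.2]{Kan}, establishes a metric version of Hjorth's orbit
continuity lemma \cite[Lemma 3.17]{Hjo}, and then uses the Kuratowski-Ulam
theorem to carry an infinite list of genericity conditions through a recursion.
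For orbit equivalence relations there are also a proof using Vaught transforms
\cite[Theorem 48]{Varia} and a set-theoretic proof \cite{Zap}. Kurka \cite{Kur}
obtained the conclusion for another class of orbit pseudometrics, by a reduction
to the result of \cite{CDK}.

We realize $E_1$ on the infinite torus and move points only by powers of one
irrational rotation in each coordinate. Lusin's theorem supplies the
continuity, and Poincar\'e's argument with wandering sets takes the place of
orbit continuity. The rotations generate a \emph{countable} group, so all
exceptional points can be discarded at the outset and the recursion has no
genericity conditions to maintain. Two ideas are retained from \cite{Hjo} and
\cite{CDK}: covering the acting group by countably many translates of a small
neighborhood, and changing one coordinate at a time while the correcting group
elements converge.

The other two results announced in the introduction of \cite{CDK} also have
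short proofs. The first of them makes Theorem~\ref{thm:A} applicable to the
Gromov-Hausdorff distance.

\begin{thmx}\label{thm:B}
The Gromov-Hausdorff distance is Borel-uniformly continuous bi-reducible with
its restrictions to spaces bounded from above, from below, or from both sides,
and with a CTR orbit pseudometric (see Theorem~\ref{thm:gh}).
\end{thmx}

\begin{thmx}\label{thm:C}
If the Kadets distance is Borel-uniformly continuous reducible to $\rho$, then
$\rho(x,\cdot)$ is not Borel for some $x$ (see Theorem~\ref{thm:notBorel}).
\end{thmx}

For Theorem~\ref{thm:B} we use a single weighted graph. For
Theorem~\ref{thm:C} we use explicit renormings of $\ell_2$, where \cite{CDK}
uses Tsirelson type spaces and the strong Schur property. No result of
\cite{CDK} is used in any of the proofs.

Section~\ref{sec:prelim} contains the definitions. Theorem~\ref{thm:A} is proved
in Section~\ref{sec:E1}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in
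Sections~\ref{sec:gh} and~\ref{sec:notBorel}, and the three proofs are
independent. We close with some comments in Section~\ref{sec:remarks}.

\section{Pseudometrics and their reductions}\label{sec:prelim}

The definitions in this section come from \cite{CDK}. Pseudometrics may take the
value $\infty$. A pseudometric $\rho$ on a standard Borel space is
\emph{analytic} if $\{(x,y)\setsep \rho(x,y)<r\}$ is analytic for each $r>0$. We
write $E_\rho$ for the equivalence relation $\rho(x,y)=0$. A \emph{Borel
reduction} of an equivalence relation $E$ to an equivalence relation $F$ is a
Borel map $\theta$ with $xEy\Leftrightarrow\theta(x)F\theta(y)$.

\begin{defin}
A pseudometric $\rho$ is \emph{Borel-uniformly continuous reducible} to $\rho'$,
written $\rho\leq_{B,u}\rho'$, if there is a Borel map $f$ with the following
property: for each $\varepsilon>0$ there is $\delta>0$ such that, for all $x,y$,
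\[
\rho(x,y)<\delta\Rightarrow\rho'(f(x),f(y))<\varepsilon,\qquad
\rho'(f(x),f(y))<\delta\Rightarrow\rho(x,y)<\varepsilon .
\]
The pseudometrics are \emph{bi-reducible} if also $\rho'\leq_{B,u}\rho$.
\end{defin}

Such an $f$ is in particular a Borel reduction of $E_\rho$ to $E_{\rho'}$.

\begin{defin}
Let a Polish group $G$ act continuously on a Polish space $X$, and let $d$ be a
$G$-invariant analytic pseudometric on $X$. The associated \emph{orbit
pseudometric} is
\[
\rho_{G,d}(z,w)=\inf_{g\in G}d(gz,w).
\]
It is called \emph{CTR} if $d$ is a complete metric whose topology refines the
topology of $X$.
\end{defin}

Clearly $\rho_{G,d}\leq d$, and $\rho_{G,d}(gz,hw)=\rho_{G,d}(z,w)$ for
$g,h\in G$. If $d$ is the discrete metric, then $\rho_{G,d}$ is CTR and its
distance-zero relation is the orbit equivalence relation.

Besides Fubini's theorem, Section~\ref{sec:E1} needs only the following textbook
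facts.

\begin{fact}[{\cite[15.6, 17.12, 21.10]{Ke}}]\label{fact:basic}
Any two uncountable Polish spaces are Borel isomorphic. If $\mu$ is a Borel
probability measure on a Polish space, then analytic sets are $\mu$-measurable,
and every $\mu$-measurable map into a Polish space has a continuous restriction
to some compact set of positive measure (Lusin's theorem).
\end{fact}

\section{Non-reducibility of \texorpdfstring{$E_1$}{E1} via recurrence}\label{sec:E1}

The relation $E_1$ is defined on $(2^\Nat)^\Nat$ by letting $xE_1y$ if
$x(n)=y(n)$ for all but finitely many $n$.

\begin{thm}[{\cite[Theorem 28]{CDK}}]\label{thm:E1}
Let $\rho=\rho_{G,d}$ be a CTR orbit pseudometric on $X$. There is no Borel
reduction of $E_1$ to $E_\rho$.
\end{thm}

Applying a Borel isomorphism between $2^\Nat$ and the circle
$\Tor=\mathbb{R}/\mathbb{Z}$ in each coordinate, we regard $E_1$ as a relation on
$\Tor^\Nat$. Let $\mu$ be the product of the Lebesgue measures. Fix an irrational
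$\alpha$, and let $R_n:\Tor^\Nat\to\Tor^\Nat$ add $\alpha$ to the $n$-th
coordinate.

\begin{lemma}\label{lem:rec}
Let $K\subseteq\Tor^\Nat$ be compact, and let $\theta:K\to X$ be a continuous map
such that $\rho(\theta(x),\theta(y))=0$ whenever $xE_1y$. Let $n\in\Nat$, let
$\varepsilon>0$, and let $W$ be an open neighborhood of $1_G$. Then for almost
every $x\in K$ there are $j\geq1$ and $h\in W$ with
\begin{equation}\label{eq:rec}
R_n^jx\in K\quad\text{and}\quad d\big(\theta(x),h\theta(R_n^jx)\big)<\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the set of those $x\in K$ for which there are no such $j$ and $h$. It
is coanalytic, hence measurable. By Fubini's theorem it suffices to show, for
each $a\in K$, that $B$ meets the circle
\[
L=\{x\setsep x(m)=a(m)\text{ for all }m\neq n\}
\]
in a set of Lebesgue measure zero.

Take an open neighborhood $V$ of $1_G$ with $V^{-1}V\subseteq W$ and a dense
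sequence $(u_i)$ in $G$. The analytic sets
\[
P_i=\big\{x\in K\cap L\setsep \exists v\in V\ \ d\big(v\theta(x),u_i\theta(a)\big)<\varepsilon/2\big\}
\]
cover $K\cap L$. Indeed, if $x\in K\cap L$, then $xE_1a$, so
$d(g\theta(x),\theta(a))<\varepsilon/2$ for some $g\in G$. Choose $i$ with
$u_ig\in V$; then $v=u_ig$ witnesses that $x\in P_i$.

If $x,x'\in P_i$, with witnesses $v,v'$, then $v^{-1}v'\in W$ and
\[
d\big(\theta(x),v^{-1}v'\theta(x')\big)=d\big(v\theta(x),v'\theta(x')\big)<\varepsilon .
\]
So, by the definition of $B$, no point of $B\cap P_i$ returns to $P_i$ under a
positive power of $R_n$. The sets $R_n^j(B\cap P_i)$, $j\geq0$, are therefore
pairwise disjoint measurable subsets of $L$ of the same measure. Thus each
$B\cap P_i$ is null in $L$, and so is $B\cap L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E1}]
Suppose that $\theta:\Tor^\Nat\to X$ is a Borel reduction. By Lusin's theorem
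there is a compact $K$ with $\mu(K)>0$ such that $\theta\upharpoonright K$ is
continuous. Let $N$ be the union of the exceptional null sets of
Lemma~\ref{lem:rec} over all $n$, all rational $\varepsilon>0$ and all $W$ from a
countable neighborhood base at $1_G$. The group $\Gamma$ generated by the maps
$R_n$ is countable and preserves $\mu$, so we can pick
$x_1\in K\setminus\Gamma N$. Then \eqref{eq:rec} can be satisfied at every point
of $K\cap\Gamma x_1$, for all $n$, $\varepsilon$ and $W$.

Fix a complete compatible metric $\gamma$ on $G$ and put $g_1=1_G$. Given
$x_n\in K\cap\Gamma x_1$ and $g_n\in G$, take $j$ and $h$ as in \eqref{eq:rec} for
$x=x_n$, $\varepsilon=2^{-n}$ and $W=\{h\setsep\gamma(g_n,g_nh)<2^{-n}\}$. Put
$x_{n+1}=R_n^jx_n$ and $g_{n+1}=g_nh$. Then $x_{n+1}\in K\cap\Gamma x_1$ and,
writing $z_n=g_n\theta(x_n)$, we have
\[
\gamma(g_n,g_{n+1})<2^{-n},\qquad
d(z_n,z_{n+1})=d\big(\theta(x_n),h\theta(x_{n+1})\big)<2^{-n}.
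\]

The $n$-th step changes the $n$-th coordinate and no other. Hence $(x_n)$
converges to a point $y\in K$ which differs from $x_1$ in every coordinate.
Also, $(g_n)$ converges to some $g\in G$, and so $z_n\to g\theta(y)$ in $X$. The
sequence $(z_n)$ is $d$-Cauchy, so it has a $d$-limit, and this limit is
$g\theta(y)$ because $d$ refines the topology. Since $x_1E_1x_n$, we obtain
\[
\rho\big(\theta(x_1),\theta(y)\big)=\rho\big(\theta(x_n),\theta(y)\big)
\leq d\big(z_n,g\theta(y)\big)\longrightarrow0 .
\]
Thus $x_1E_1y$, a contradiction.
\end{proof}

\section{The Gromov-Hausdorff distance as an orbit pseudometric}\label{sec:gh}

Let $\Met\subseteq\mathbb{R}^{\Nat\times\Nat}$ be the space of metrics on $\Nat$,
each coding its completion. For $0<p<q$, let $\Met_p$, $\Met^q$ and $\Met_p^q$
consist of the metrics whose nonzero values lie in $[p,\infty)$, $(0,q]$ and
$[p,q]$, respectively. A \emph{correspondence} is a set
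$\Corr\subseteq\Nat\times\Nat$ both of whose projections equal $\Nat$. By
\cite[Theorem 7.3.25]{BBI}, the Gromov-Hausdorff distance satisfies
\begin{equation}\label{eq:corr}
2\rho_{GH}(f,g)=\inf_{\Corr}\ \sup\big\{|f(i,i')-g(j,j')|\setsep (i,j),(i',j')\in\Corr\big\},
\end{equation}
where $\Corr$ ranges over correspondences. The supremum is called the
\emph{distortion} of $\Corr$.

The permutation group $S_\infty$ acts continuously on the compact space
$\Met_p^q$. The supremum metric on $\Met_p^q$ is Borel, invariant and complete,
and it refines the topology. So it induces a CTR orbit pseudometric, which we
denote by $\sigma$.

\begin{thm}[{\cite[Theorems 11 and 26]{CDK}}]\label{thm:gh}
For $0<p<q$, the pseudometrics $\rho_{GH}$, $\rho_{GH}\upharpoonright\Met_p$,
$\rho_{GH}\upharpoonright\Met^q$, $\rho_{GH}\upharpoonright\Met_p^q$ and $\sigma$
are pairwise bi-reducible.
\end{thm}

The first two steps of the proof appear in \cite[Lemma 16 and Theorem 20]{CDK}.
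The third replaces the long argument of \cite[Theorem 18]{CDK}.

\begin{proof}
\emph{First step: uniformly discrete spaces.} A correspondence of distortion less
than $p$ between elements of $\Met_p^q$ is a bijection. Hence
$\min\{2\rho_{GH},p\}=\min\{\sigma,p\}$ on $\Met_p^q$. In view of the inclusions
between the four classes of metrics, it remains to prove
$\rho_{GH}\leq_{B,u}\sigma$.

\medskip
\noindent\emph{Second step: permutations in place of correspondences.} Let
$A=\Nat\times\Nat$. For $f\in\Met$ and a pair $e=\{(i,m),(i',m')\}\in[A]^2$, put
$\bar f(e)=f(i,i')$. A permutation $\pi$ of $A$ induces the correspondence which
relates the first coordinate of each $a\in A$ to that of $\pi a$. Every
correspondence $\Corr$ arises in this way. Indeed, for $k=1,2$ the map
$((i_1,i_2),m)\mapsto i_k$ from $\Corr\times\Nat$ to $\Nat$ has infinite fibers,
so it is the first coordinate of a bijection $\varphi_k:\Corr\times\Nat\to A$,
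and we take $\pi=\varphi_2\varphi_1^{-1}$. By \eqref{eq:corr},
\begin{equation}\label{eq:perm}
2\rho_{GH}(f,g)=\inf_\pi\sup_{e\in[A]^2}|\bar f(e)-\bar g(\pi e)|.
\end{equation}

\medskip
\noindent\emph{Third step: writing distances along rays.} Let $H$ be the graph
with vertex set $A\cup([A]^2\times\{0,1,\dots\})$ in which $(e,0)$ is joined to
both elements of $e$, and $(e,k)$ is joined to $(e,k+1)$. The vertices of infinite
degree are those of $A$, and $(e,0)$ is the only common neighbor of the two
elements of $e$. So the automorphisms of $H$ are exactly the maps
$a\mapsto\pi a$, $(e,k)\mapsto(\pi e,k)$, where $\pi$ is a permutation of $A$.

For $s\geq0$, let $t_k(s)$ be the length of $[0,s]\cap[k,k+1]$, and put
$D(s,s')=\sup_k|t_k(s)-t_k(s')|$. An interval which contains no $[k,k+1]$ is
covered by two such intervals. Therefore
\begin{equation}\label{eq:cut}
D(s,s')\leq|s-s'|,\qquad\text{and}\qquad D(s,s')<1\Rightarrow|s-s'|\leq2D(s,s').
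\end{equation}
Given $f\in\Met$, assign the weight $t_k(\bar f(e))$ to the edge between $(e,k)$
and $(e,k+1)$, the weight $0$ to all other edges, and the weight $2$ to all
non-adjacent pairs. Put $c=\frac12\min\{p,q-p\}$, and declare two distinct
vertices to be at distance $p+cw$, where $w$ is the weight of the pair. These
distances lie in $[p,\min\{2p,q\}]$, so they form a metric. After enumerating the
vertices, we obtain a continuous map $F:\Met\to\Met_p^q$.

The automorphism given by $\pi$, as a map from $F(f)$ to $F(g)$, has distortion
$c\sup_eD(\bar f(e),\bar g(\pi e))$. Conversely, any bijection of distortion less
than $c$ is an automorphism of $H$, since edges have weight at most $1$ and
non-edges have weight $2$. By \eqref{eq:perm} and \eqref{eq:cut},
\[
\sigma(F(f),F(g))\leq2c\,\rho_{GH}(f,g),
\]
and $c\,\rho_{GH}(f,g)\leq\sigma(F(f),F(g))$ whenever the right-hand side is less
than $c$. So $F$ is the required reduction.
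\end{proof}

Combining Theorems~\ref{thm:E1} and~\ref{thm:gh}, we get the following.

\begin{cor}
If $\rho\leq_{B,u}\rho_{GH}$, then $E_1$ is not Borel reducible to $E_\rho$.
\end{cor}

By \cite{CDK2}, this covers the Kadets, Banach-Mazur, Lipschitz,
Hausdorff-Lipschitz and net distances.

\section{Non-Borel balls}\label{sec:notBorel}

The \emph{Kadets distance} $\rho_K(X,Y)$ is the infimum of the Hausdorff distances
between the unit balls of linearly isometric copies of $X$ and $Y$ in a common
Banach space. We consider it on the Polish space $\Banach$ of norms on $c_{00}$,
with the topology of pointwise convergence on rational vectors. A norm codes its
completion.

\begin{thm}[{\cite[Theorem 35]{CDK}}]\label{thm:notBorel}
Let $\rho$ be an analytic pseudometric on a standard Borel space $P$ with
$\rho_K\leq_{B,u}\rho$. Then $\rho(x,\cdot)$ is not Borel for some $x\in P$.
\end{thm}

Put $\omega=\{0,1,\dots\}$, and let $\mathrm{Tr}$ be the Polish space of nonempty
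trees on $\omega$. The set of ill-founded trees is not Borel \cite[27.1]{Ke}. As
in \cite{CDK}, the theorem is deduced from a statement with a gap.

\begin{prop}\label{prop:gap}
For each $\varepsilon>0$ there are $X\in\Banach$ and a continuous map
$T\mapsto Y_T$ from $\mathrm{Tr}$ to $\Banach$ such that
\begin{itemize}
\item[(a)] $\rho_K(X,Y_T)\leq\varepsilon$ if $T$ is ill-founded,
\item[(b)] $\rho_K(X,Y_T)\geq1/20$ if $T$ is well-founded.
\end{itemize}
All these spaces are isomorphic to $\ell_2$.
\end{prop}

The estimate in (a) uses the standard gluing of two close norms (cf.\
\cite[Proposition 6.2]{Ost}). The invariant behind (b) is the Kottman constant,
whose continuity in the Kadets distance is noted in \cite{CGKP}. We include both
arguments.

\begin{proof}
Fix an integer $m\geq4/\varepsilon$ and put $\lambda(k)=\max\{1-k/m,0\}$. Let $S$
be the tree of all finite sequences of elements of $\omega^3$. A \emph{labelling}
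is a map $l:S\to\omega$ which vanishes at the root and does not decrease along
branches. Let $Z_l$ be $\ell_2(S)$ with the norm
\[
\|x\|_l=\max\Big\{\|x\|_2,\ \sup_{s\subsetneq s'}\lambda(l(s'))\big(|x(s)|+|x(s')|\big)\Big\}.
\]
Then $\|x\|_2\leq\|x\|_l\leq\sqrt2\|x\|_2$. A fixed enumeration of $S$ makes $Z_l$
an element of $\Banach$.

Call $l$ \emph{saturated} if every node $s$ has infinitely many immediate
successors with label $k$, for every $k\geq l(s)$. Any two saturated labellings
are matched by an automorphism of $S$, built level by level, so they give
isometric spaces. Let $X=Z_l$ for a saturated $l$. Some infinite branch has all
labels $0$, and the unit vectors along it form a $2$-separated sequence in the
unit ball of $X$.

Given $T\in\mathrm{Tr}$, we assign to each $s\in S$ a \emph{state}
$(k,t)\in\omega\times T$. The root has state $(0,\emptyset)$. If $s$ has state
$(k,t)$, then $s^\frown(j,a,i)$ has state
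\[
(k,t^\frown a)\ \text{ if $j=0$ and $t^\frown a\in T$},\qquad
(k+\max\{j,1\},\emptyset)\ \text{ otherwise}.
\]
So the immediate successors of $s$ have the states $(k,t^\frown a)$ with
$t^\frown a\in T$ and the states $(k',\emptyset)$ with $k'>k$, each infinitely
often. Let $l_T(s)$ be the first coordinate of the state of $s$, and put
$Y_T=Z_{l_T}$. The norm of a finitely supported vector depends only on the labels
on its support, and these depend on finitely many conditions $t\in T$. Hence
$T\mapsto Y_T$ is continuous.

\medskip
(a) Let $T$ be ill-founded. For a node $s$ with state $(k,t)$, put $l(s)=k$ if $t$
lies on an infinite branch of $T$, and $l(s)=k+1$ otherwise. In the first case the
immediate successors of $s$ receive exactly the labels $k,k+1,\dots$, and in the
second case exactly the labels $k+1,k+2,\dots$, each infinitely often. Thus $l$ is
a saturated labelling, and $Z_l$ is isometric to $X$. Since $|l-l_T|\leq1$, the
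norms $\|x\|_l$ and $\|x\|_{l_T}$ differ by at most $\eta\|x\|_2$, where
$\eta=2/m$. The seminorm
\[
\|(x,y)\|=\inf_z\big(\|x-z\|_l+\|y+z\|_{l_T}+\eta\|z\|_2\big)
\]
on $Z_l\oplus Y_T$ therefore restricts to the given norms on the two summands, and
$\|(x,0)-(0,x)\|\leq\eta\|x\|_2$. A vector in either unit ball has $\ell_2$-norm
at most $1$, and its other norm is at most $1+\eta$. So the Hausdorff distance of
the two balls is at most $2\eta$. Passing to the completed quotient, we get
$\rho_K(X,Y_T)\leq2\eta\leq\varepsilon$.

\medskip
(b) Let $T$ be well-founded. Then $l_T$ is unbounded on every infinite chain of
$S$, since an eventually constant label along a branch would produce an infinite
branch of $T$. Suppose that $\rho_K(X,Y_T)<1/20$. Then the unit ball of $Y_T$
contains a $1.9$-separated sequence $(y_n)$, which we may assume converges weakly
to some $y$. Since $\|y_n\|_2\leq1$, we have $\limsup\|y_n-y\|_2\leq1$. By the
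gliding hump argument, after passing to a subsequence, there are disjointly
supported vectors $u_n$ with $\|u_n\|_2\leq1$ and $\|y_n-y-u_n\|_2<1/100$.

For $n\neq k$, the vector $z=u_n-u_k$ satisfies $\|z\|_{l_T}>1.8$ and
$\|z\|_2\leq\sqrt2$. So there are $s\subsetneq s'$ with
\[
\lambda(l_T(s'))\big(|z(s)|+|z(s')|\big)>1.8 .
\]
It follows that $l_T(s)\leq l_T(s')<m$. As the coordinates of $z$ have modulus at
most $1$, both $|z(s)|$ and $|z(s')|$ exceed $0.8$. But a vector in the unit ball
of $\ell_2$ has at most one coordinate of modulus greater than $0.8$. Hence each
$u_n$ has exactly one such coordinate $s_n$, and $\{s,s'\}=\{s_n,s_k\}$. The nodes
$s_n$ thus form an infinite chain with labels below $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notBorel}]
Let $f:\Banach\to P$ be a reduction. Choose $r>0$, and then $\varepsilon>0$, so
that for all $Y,Z\in\Banach$
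\[
\rho_K(Y,Z)\leq\varepsilon\ \Rightarrow\ \rho(f(Y),f(Z))<r\ \Rightarrow\ \rho_K(Y,Z)<1/20 .
\]
For $X$ and $Y_T$ from Proposition~\ref{prop:gap}, a tree $T$ is ill-founded if
and only if $\rho(f(X),f(Y_T))<r$. So the open $\rho$-ball with center $f(X)$ and
radius $r$ is not Borel.
\end{proof}

\section{Final remarks and a question}\label{sec:remarks}

The proof of Theorem~\ref{thm:E1} uses only the restriction of $\theta$ to $K$. It
therefore also excludes $\mu$-measurable reductions, even those defined only on a
set of positive measure.

The CTR assumption enters once, to show that a $d$-Cauchy sequence converging to
$z$ in $X$ converges to $z$ in $d$. Every lower semicontinuous pseudometric has
this property, since then $d(z_n,z)\leq\liminf_kd(z_n,z_k)$. So the theorem holds
for all invariant lower semicontinuous pseudometrics $d$. In \cite{Kur} this is
obtained under the additional assumption that $d$ is a supremum of continuous
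pseudometrics.

In \cite[Proposition 36]{CDK} a single space $X$ serves for all $\varepsilon$,
while the space in Proposition~\ref{prop:gap} depends on $\varepsilon$. This makes
no difference to Theorem~\ref{thm:notBorel}.

Finally, the analyticity of $d$ is used in Section~\ref{sec:E1} only to make the
sets $B$ and $P_i$ measurable. We do not know the answer to the following.

\begin{question}
Does Theorem~\ref{thm:E1} remain true without any definability assumption on $d$?
\end{question}

\end{document}
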